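\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thesubsubsection}{\arabic{subsubsection})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NSE}{NSE}
\DeclareMathOperator{\aNSE}{aNSE}
\DeclareMathOperator{\wNSE}{wNSE}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\ri}{relint}
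\DeclareMathOperator{\spn}{span}

\title{\bf Isotropically Random Orthogonal Matrices:\\
The Worst-Case Performance of LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thrampoulidis and Hassibi computed the normalized squared error (NSE) of the constrained Generalized LASSO under isotropically random orthogonal measurements, in the limit of vanishing noise and proportionally growing dimensions. They conjectured that vanishing noise is the worst case. We settle this conjecture for every convex regularizer. In distribution it holds exactly and in all dimensions: the NSE is stochastically nonincreasing in the noise level, and its small-noise limit has an explicit law. For a single realization of the matrix and the noise it can fail, but only by a bounded amount. The NSE is of order $n$, and its supremum over all noise levels exceeds the small-noise limit by more than $t$ with probability at most $Ce^{-ct}$, for $t\le n$. This is optimal up to the constants. It follows from a non-asymptotic bound that also applies far outside the proportional regime.
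\end{abstract}

\section{Introduction}

\subsection{Setup}
A structured signal $x_0\in\R^n$ is observed through $m<n$ measurements $y=Ax_0+\sigma v$, where $v$ is standard Gaussian. Given a convex function $f$ that promotes the structure, such as the $\ell_1$ or nuclear norm, the constrained Generalized LASSO (C-LASSO) returns
\begin{equation}\label{eq:CL}
\hat x\in\arg\min_x\|y-Ax\|\quad\text{subject to}\quad f(x)\le f(x_0).
\end{equation}
Its normalized squared error is $\NSE(\sigma)=\|\hat x-x_0\|^2/\sigma^2$. The asymptotic and worst-case errors are
\[
\aNSE=\lim_{\sigma\to0}\NSE(\sigma),\qquad \wNSE=\sup_{\sigma>0}\NSE(\sigma),
\]
with $(A,v)$ held fixed in both. The first depends only on the geometry of $f$ near $x_0$ and is easier to compute. The second is the guarantee one needs when $\sigma$ is unknown. We determine how far apart they are when $A$ is \emph{isotropically random orthogonal} (i.r.o.), that is, uniformly distributed subject to $AA^T=I_m$.

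\subsection{Background}

\subsubsection{Noiseless Case}
Exact recovery has a sharp transition at $m\approx D$, where $D$ is the statistical dimension of the tangent cone of $f$ at $x_0$ \cite{Cha,ALMT}. Gaussian and i.r.o.\ matrices share this transition, since their null spaces have the same law.

\subsubsection{Noisy Case}
\underline{Gaussian Ensemble}: For i.i.d.\ standard normal entries, the NSE is close to $D/(m-D)$ as $\sigma\to0$, and this value asymptotically bounds it at each fixed $\sigma$ \cite{Sto,OTH}. Han \cite{Han} obtained risk asymptotics at fixed $\sigma$ for general convex constraints. These results rest on Gordon's min-max theorem.

\smallskip\noindent
\underline{I.R.O.\ Ensemble}: Oymak and Hassibi determined the worst-case mean \emph{prediction} error \cite{OHprox} and compared the ensemble with the Gaussian one \cite{ACase}. Replica predictions appear in \cite{VKC}. The closest work to ours is that of Thrampoulidis and Hassibi \cite{TH}. Their main theorem states that
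\begin{equation}\label{eq:TH}
\aNSE=(1+o_{\Pro}(1))\,\frac{D(n-D)}{m-D}
\end{equation}
when $D$, $m-D$ and $n-m$ are all proportional to $n$. On the basis of simulations, they conjectured that $\wNSE=\aNSE$.

Later work used message passing to find the limiting risk of rotationally invariant designs \cite{GAK,LS,TYR} and of more structured ones \cite{DSL}. It treats separable penalties at one fixed noise level. To our knowledge the conjecture has remained open. It does not follow from the inclusion of the feasible set in its tangent cone, since shrinking a convex constraint can increase the risk \cite{AG}.

\subsection{Contribution}
We strengthen \eqref{eq:TH} in three ways. Theorem~\ref{thm:law} replaces it by the exact law of $\aNSE$, for all $m<n$ and all $f$. Theorem~\ref{thm:mono} shows that this law dominates the law of $\NSE(\sigma)$ for every $\sigma$. Theorem~\ref{thm:main}, our main result, controls all noise levels simultaneously. In the regime of \cite{TH} it gives
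\[
\wNSE=\aNSE+O_{\Pro}(1),
\]
while both terms are of order $n$. An example shows that $O_{\Pro}(1)$ cannot be replaced by $o_{\Pro}(1)$.

\subsection{Approach}
The gap we want to bound is much smaller than the fluctuations of either term, so we work with exact distributional identities. For polyhedral constraints we split according to the face that contains the solution and average over rotations of that face. This gives the first two theorems. For the third we compute the law of $\ker A$ given the solution at one noise level. We deduce that lowering the noise is unlikely to move the normalized error toward the origin, and we chain this estimate over all noise levels.

The splitting over faces is the classical argument behind chi-bar-squared laws and the conic Steiner formula \cite{Sha,MT}. The conditional law is a Kac--Rice formula, related to the integral geometry of flats touching a convex body \cite{SW}. See \cite{AMS,Bel} for related conditioning of Gaussian designs on optimality conditions.

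\section{Result}

\subsection{Setup}

\subsubsection{Assumptions}
Throughout, $1\le m<n$, $A$ is i.r.o., $v\sim\mathcal N(0,I_m)$ is independent of $A$, and $f:\R^n\to\R$ is convex. We use only that $\K=\{w:f(x_0+w)\le f(x_0)\}$ is closed, convex and contains $0$. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

\subsubsection{Large system limit}
The theorems are non-asymptotic. A sequence of problems is in the \emph{linear regime} if $D$, $m-D$ and $n-m$ are all at least $\epsilon n$ for a fixed $\epsilon>0$.

\subsubsection{NSE}
If \eqref{eq:CL} has several solutions, $\NSE(\sigma)$ is the supremum over them. If it has none, or if the optimal residual is zero, we set $\NSE(\sigma)=\infty$. Our upper bounds therefore hold for every choice of solution.

\subsubsection{Terminology}
\begin{defn}[Tangent cone]
$\T$ is the closure of $\bigcup_{s>0}s\K$.
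\end{defn}
\begin{defn}[Intrinsic volumes]
For a polyhedral cone, project a standard Gaussian vector onto it, and let $V$ be the dimension of the face whose relative interior contains the projection. The law of $V$ extends continuously to all closed convex cones, in the conic Hausdorff metric \cite{MT}. We take $V$ for the cone $\T$ and set $D=\E V$.
\end{defn}
The Gaussian width $\omega$ used in \cite{TH} satisfies $\omega^2\le D\le\omega^2+1$ \cite{ALMT}. Moreover \cite{ALMT,MT},
\begin{equation}\label{eq:conc}
\Pro(|V-D|\ge t)\le C\exp\big(-ct^2/(D+t)\big),\qquad t>0.
\end{equation}

\subsection{Results}

\begin{thm}[Small-noise law]\label{thm:law}
The limit $\aNSE$ exists almost surely. It has the law of the variable that equals
\[
\chi^2_V\left(1+\frac{\chi^2_{n-m}}{\chi^2_{m-V+1}}\right)
\]
if $V<m$, and $\infty$ otherwise. The three chi-squared variables are independent given $V$.
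\end{thm}

\begin{thm}[Monotonicity]\label{thm:mono}
For every $t$, $\Pro(\NSE(\sigma)>t)$ is nonincreasing in $\sigma$, and
\[
\sup_{\sigma>0}\Pro(\NSE(\sigma)>t)=\Pro(\aNSE>t).
\]
\end{thm}

\begin{thm}[Worst-case NSE]\label{thm:main}
There are absolute constants $C_0,C,c>0$ with the following property. Let $C_0\log n\le g\le\min(m,n-m)$ and $0\le t\le cg$. With probability at least $1-\Pro(V>m-g)-Ce^{-t}$,
\[
\aNSE\le\wNSE\le\Big(1+C\,\frac{t+\log(n/g)}{g}\Big)\aNSE<\infty .
\]
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] If $D$, $(m-D)/\sqrt m$ and $\min(m-D,n-m)/\log n$ tend to infinity, then
\[
\wNSE=(1+o_{\Pro}(1))\,\frac{D(n-D)}{m-D}.
\]
\item[(b)] In the linear regime, $\Pro(\wNSE>\aNSE+t)\le Ce^{-ct}$ for $0\le t\le n$.
\item[(c)] If $m/n$ has a limit in $(0,1)$, there are $f$ and $x_0$ in the linear regime, with $x_0$ not a minimizer of $f$, such that for every $t\ge1$
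\[
\liminf_{n\to\infty}\Pro(\wNSE>\aNSE+t)\ge ce^{-Ct}.
\]
\end{enumerate}
In (b) and (c) the constants depend only on $\epsilon$.
\end{cor}

\subsection{Remarks}

\emph{The conjecture:} By Theorem~\ref{thm:mono}, small noise is exactly the worst case in distribution. By Corollary~\ref{cor}(a), $\wNSE$ and $\aNSE$ have the same large-system limit. As an identity between random variables the conjecture is false, and (b) and (c) give the order of the discrepancy and of its tail exponent.

\smallskip\noindent
\emph{Law of $\wNSE$:} In the linear regime, outside an event of exponentially small probability, the variable in Theorem~\ref{thm:law} has density $O(n^{-1/2})$. By (b), that theorem therefore gives the distribution function of $\wNSE$ up to a uniform error $O(n^{-1/2}\log n)$.

\smallskip\noindent
\emph{Tightness:} Theorem~\ref{thm:main} is optimal in the linear regime. Outside it, we do not know whether the term $\log(n/g)$ is needed. The theorem also excludes the boundary cases in which $m-D$ or $n-m$ is below a constant multiple of $\log n$. Theorems~\ref{thm:law} and~\ref{thm:mono} have no such restriction.

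\section{Proof Outline}

We first derive the conditional law used throughout, and then describe the remaining steps. Their full proofs are in the Appendix.

\subsection{Formulation in terms of the null space}
Put $p=n-m$, $s=1/\sigma$, $\K_s=s\K$ and $\K_\infty=\T$. In the variable $w=(x-x_0)/\sigma$, problem \eqref{eq:CL} is the case $\B=\K_s$ of
\begin{equation}\label{eq:P}
\min_{w\in\B}\|Aw-v\|,
\end{equation}
where $\B$ is a deterministic closed convex set containing $0$. Let $X(\B)$ be the squared norm of the solution, with the same conventions as for the NSE.

Write $N=\ker A$, and let $P=A^TA$ be the projector onto $N^\perp$. The projector onto a subspace $L$ is $P_L$, and the nearest-point map of $\B$ is $\Pi_\B$. For a minimizer $w$, set
\[
u=A^T(v-Aw),\qquad z=w+u .
\]
The vector $u$ is the same for all minimizers. Optimality means that $\ip ux\le0$ for all $x\in\B-w$, or equivalently $w=\Pi_\B(z)$. Moving from $w$ to $w+x$ raises the squared residual by
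\[
\Ex(x)=\|Px\|^2-2\ip ux .
\]
Since $A^Tv=Pz$, the pair $(z,N)$ determines the solutions for all constraint sets at once. We call $\B$ \emph{nondegenerate}, for a given realization, if \eqref{eq:P} has compact sublevel sets, a unique minimizer and $u\ne0$.

\begin{lem}[Conditional law]\label{lem:KR}
\begin{enumerate}
\item[(a)] Almost surely, either $v\in\operatorname{int}A\B$ or $\B$ is nondegenerate.
\item[(b)] In the second case, $\Pi_\B$ almost surely has a symmetric Jacobian $0\preceq J\preceq I$ at $z$. Given $z$, the law of $N$ is the uniform law on $p$-dimensional subspaces of $u^\perp$, reweighted by
\[
W e^{-\|Pw\|^2/2},\qquad W=\det\big(P_N(I-J)|_N\big).
\]
\item[(c)] If closed convex sets $\B_j$ increase and their union is dense in $\B$, then $X(\B_j)\to X(\B)$ almost surely. In the nondegenerate case the minimizers converge.
\end{enumerate}
\end{lem}

\begin{proof}
Realize $N$ as the column span of a standard Gaussian $n\times p$ matrix $G$, and $A^Tv$ as $Pq$ with $q\sim\mathcal N(0,I_n)$ independent of $G$. The map $\Pi_\B$ is the $1$-Lipschitz gradient of a convex function, so $J$ exists as stated for almost every $z$. With $u(z)=z-\Pi_\B(z)$, a point $z$ comes from a minimizer exactly when
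\[
z+G\alpha=q,\qquad G^Tu(z)=0\qquad\text{for some }\alpha\in\R^p .
\]
Fix all rows of $G$ except the $i$th. On $\{u_i(z)\neq0\}$ these equations give $q$ and the $i$th row as a locally Lipschitz function of $(z,\alpha)$. By implicit differentiation, its Jacobian determinant has absolute value
\[
|u_i|^{-p}\left|\det\begin{pmatrix}I&G\\G^T(I-J)&0\end{pmatrix}\right|
=|u_i|^{-p}\det(G^TG)\,W .
\]
Partition $\{u\ne0\}$ by the first nonzero coordinate of $u$ and apply the area formula. Integrating the density of $q$ over $\alpha$ gives a constant times $\det(G^TG)^{-1/2}e^{-\|Pz\|^2/2}$. Integrating over the free rows with the factor $|u_i|^{-p}$ gives a constant times $\|u\|^{-p}$ and conditions $G$ on $G^Tu=0$. Under this conditioning, $N$ is uniform in $u^\perp$ and independent of $G^TG$. Hence, for $\Phi\ge0$,
\begin{equation}\label{eq:KR}
\E\sum_{z:\,u\ne0}\Phi(z,N)=c_{m,n}\int_{u(z)\ne0}\|u\|^{-p}\,
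\E_{N\subset u^\perp}\big[\Phi(z,N)\,We^{-\|Pz\|^2/2}\big]\,dz,
\end{equation}
where the sum runs over minimizers. Thus each compact subset of $\{u\ne0\}$ almost surely contains finitely many such $z$. They form a convex set, so there is at most one. Since $\|Pz\|^2=\|Pw\|^2+2\ip uw+\|u\|^2$, formula \eqref{eq:KR} gives (b) once (a) is known.

For (a), let $\mathcal R$ be the recession cone of $\B$. We claim that almost surely $\mathcal R\cap N=\{0\}$ or $\mathcal R+N=\R^n$. Add the columns of $G$ one at a time. If their current span meets $\mathcal R$ only at $0$, the image of $\mathcal R$ in the quotient is a closed convex cone. Almost surely neither the next column nor its negative lies on the boundary of that cone. If one lies in the interior, the second alternative holds. Otherwise the first persists. Under the second alternative $A\B=\R^m$. Under the first, the sublevel sets are compact and $A\B$ is closed, and $v$ almost surely avoids its boundary. This proves (a).

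For (c), the convex set $\bigcup_jA\B_j$ has the same interior as $A\B$. So $v\in\operatorname{int}A\B$ implies $X(\B_j)=\infty$ for large $j$. In the nondegenerate case the optimal values converge by density, and the minimizers converge by compactness and uniqueness.
\end{proof}

In particular $\aNSE=X(\T)$ almost surely. A subscript $s$ will refer to $\B=\K_s$, and $X_s=X(\K_s)$.

\subsection{One noise level}
By Lemma~\ref{lem:KR}(c), Theorems~\ref{thm:law} and~\ref{thm:mono} reduce to polyhedra. On a given face the solution is $s\mu+\xi$, where $\mu$ depends only on $A$ and $\xi$ is conditionally a centered Gaussian vector. After averaging over rotations of the face, the condition that the solution lies in it becomes a weight depending only on the norm. Anderson's inequality then shows that each face contributes nonnegatively to the derivative in $s$ (Appendices A and B).

\subsection{All noise levels}
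Let $s<s'$ and $d=w_{s'}-w_s$. Convexity gives $\ip{Pd}{w_s}\ge0$, so only the unobserved component $P_Nd$ can decrease the norm. Appendix C shows that $\ip{P_Nd}{w_s}$ is rarely much below $-\|d\|\|w_s\|/\sqrt g$. Appendix D bounds $\|d\|^2$ by the decrease of the squared residual. Since $\K$ may have arbitrarily many scales, we do not discretize $s$ itself. Appendix E chains the two estimates over a randomly shifted grid of residual values.

\begin{thebibliography}{99}\small
\bibitem{TH} C. Thrampoulidis and B. Hassibi, ``Isotropically random orthogonal matrices: Performance of LASSO and minimum conic singular values,'' \emph{Proc. IEEE ISIT}, 2015. arXiv:1503.07236.
\bibitem{Cha} V. Chandrasekaran, B. Recht, P. Parrilo and A. Willsky, ``The convex geometry of linear inverse problems,'' \emph{Found. Comput. Math.}, 2012.
\bibitem{ALMT} D. Amelunxen, M. Lotz, M. McCoy and J. Tropp, ``Living on the edge: Phase transitions in convex programs with random data,'' \emph{Inf. Inference}, 2014.
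\bibitem{Sto} M. Stojnic, ``A framework to characterize performance of LASSO algorithms,'' arXiv:1303.7291.
\bibitem{OTH} S. Oymak, C. Thrampoulidis and B. Hassibi, ``The squared-error of generalized LASSO: A precise analysis,'' arXiv:1311.0830.
\bibitem{Han} Q. Han, ``Noisy linear inverse problems under convex constraints: Exact risk asymptotics in high dimensions,'' \emph{Ann. Statist.}, 2023.
\bibitem{OHprox} S. Oymak and B. Hassibi, ``Sharp MSE bounds for proximal denoising,'' arXiv:1305.2714.
\bibitem{ACase} S. Oymak and B. Hassibi, ``A case for orthogonal measurements in linear inverse problems,'' \emph{Proc. IEEE ISIT}, 2014.
\bibitem{VKC} M. Vehkaper\"a, Y. Kabashima and S. Chatterjee, ``Analysis of regularized LS reconstruction and random matrix ensembles in compressed sensing,'' arXiv:1312.0256.
\bibitem{GAK} C. Gerbelot, A. Abbara and F. Krzakala, ``Asymptotic errors for convex penalized linear regression beyond Gaussian matrices,'' arXiv:2002.04372.
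\bibitem{LS} Y. Li and P. Sur, ``Spectrum-aware debiasing: A modern inference framework with applications to principal components regression,'' arXiv:2309.07810.
\bibitem{TYR} B. Tan, A. Yang and C. Rush, ``Spectral dependence of convex regularization: Fundamental limits under right-rotationally invariant designs,'' arXiv:2608.07432.
\bibitem{DSL} R. Dudeja, S. Sen and Y. M. Lu, ``Spectral universality of regularized linear regression with nearly deterministic sensing matrices,'' arXiv:2208.02753.
\bibitem{AG} O. Al-Ghattas, ``Risk reversal for least squares estimators under nested convex constraints,'' arXiv:2601.16041.
\bibitem{Sha} A. Shapiro, ``Asymptotic distribution of test statistics in the analysis of moment structures under inequality constraints,'' \emph{Biometrika}, 1985.
\bibitem{MT} M. McCoy and J. Tropp, ``From Steiner formulas for cones to concentration of intrinsic volumes,'' \emph{Discrete Comput. Geom.}, 2014.
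\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.
\bibitem{AMS} K. Asgari, A. Montanari and B. Saeed, ``Local minima of the empirical risk in high dimension: General theorems and convex examples,'' arXiv:2502.01953.
\bibitem{Bel} P. C. Bellec, ``Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I,'' arXiv:2501.02624.
\bibitem{And} T. W. Anderson, ``The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities,'' \emph{Proc. Amer. Math. Soc.}, 1955.
\bibitem{DG} S. Dasgupta and A. Gupta, ``An elementary proof of a theorem of Johnson and Lindenstrauss,'' \emph{Random Structures Algorithms}, 2003.
\end{thebibliography}

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{thm:law}}
\emph{Subspaces.} Let $L=\spn(e_1,\dots,e_k)$ with $k<m$. Write $A_L$ for the restriction of $A$ to $L$, and $H=A_L^TA_L$. The solution over $L$ is $\xi_L=H^{-1}A_L^Tv$. Put $u_L=A^T(v-A\xi_L)\in L^\perp$. Then $\|A\xi_L\|^2\sim\chi^2_k$ and $\|u_L\|^2\sim\chi^2_{m-k}$.

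For $k\ge1$, $\xi_L\sim\mathcal N(0,H^{-1})$ given $A$, and the law of $H$ is rotation invariant. So $\|\xi_L\|^2\sim\chi^2_k\,(H^{-1})_{11}$, with independent factors. Now $1/(H^{-1})_{11}$ is the squared distance from $Ae_1$ to $\spn(Ae_2,\dots,Ae_k)$, which equals that from $e_1$ to $N+\spn(e_2,\dots,e_k)$. Modulo $e_2,\dots,e_k$, this is the squared distance from a unit vector in $\R^{n-k+1}$ to a uniform $p$-dimensional subspace. Therefore
\begin{equation}\label{eq:beta}
1/(H^{-1})_{11}\sim\Beta\big(\tfrac{m-k+1}2,\tfrac p2\big),\qquad
\|\xi_L\|^2\sim\chi_k^2\big(1+\chi^2_p/\chi^2_{m-k+1}\big).
\end{equation}

\emph{Cones.} Let $\T$ be polyhedral. Almost surely $A$ has full rank on the span of every face. If $u\ne0$, the minimizer therefore lies in the relative interior of a face $F$ whose span $L$ has dimension less than $m$. This happens for a given $F$ exactly when $\xi_L\in\ri F$ and $u_L$ lies in the normal cone of $F$.

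Multiplying $A$ on the right by an element of $O(L)\times O(L^\perp)$ rotates $\xi_L$ and $u_L$ separately. It preserves the law of $A$ and the triple $(\|\xi_L\|^2,\|A\xi_L\|^2,\|u_L\|^2)$. So the event that $F$ is selected is independent of this triple, and its probability is the product of the internal and external angles of $F$. That product is also the probability that a standard Gaussian vector projects into $\ri F$. Summing over faces gives
\begin{equation}\label{eq:mix}
\Pro\big(u_\infty\ne0,\ (X_\infty,\|Aw_\infty\|^2,\|u_\infty\|^2)\in\cdot\,\big)=\sum_{k<m}\Pro(V=k)\,\mathcal L_k(\cdot),
\end{equation}
where $\mathcal L_k$ is the law of the triple for a $k$-dimensional subspace. A general $\T$ is the limit of increasing polyhedral cones. Lemma~\ref{lem:KR}(c) and the continuity of the law of $V$ extend \eqref{eq:mix} to it. \qed

\subsection{Proof of Theorem \ref{thm:mono}}
Let $\psi$ be smooth and nondecreasing with $\psi'$ compactly supported, and put $\psi(\infty)=\sup\psi$. It suffices to show that $\E\psi(X_s)$ is nondecreasing in $s<\infty$. The second claim then follows from $X_s\to X_\infty$. By Lemma~\ref{lem:KR}(c) we may assume that $\K$ is a polytope.

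Let $F$ be a face of dimension less than $m$, with affine hull $a+L$ and $a\perp L$. The least-squares solution over $sa+L$ is
\[
w_F=s\mu+\xi_L,\qquad \mu=a-H^{-1}A_L^TAa .
\]
Put $u_F=A^T(v-Aw_F)\in L^\perp$. Let $I_F$ be the indicator that $u_F$ is a nonzero element of the normal cone of $F$.

The set of $s$ with $u_s\ne0$ is an initial interval, and $X_s=\infty$ beyond it. On this interval the minimizers lie in faces of dimension less than $m$, on which $A$ is almost surely injective. So $w_s$ is unique, continuous and piecewise affine there. Hence, for $s_1<s_2$,
\[
\psi(X_{s_2})-\psi(X_{s_1})\ge2\sum_F\int_{s_1}^{s_2}I_F\,1\{w_F\in s\ri F\}\,\psi'(\|w_F\|^2)\ip{w_F}{\mu}\,ds .
\]
The integrand is bounded by a multiple of $\|\mu\|$. This is integrable, because \eqref{eq:beta} gives $\E\|H^{-1}\|^{1/2}<\infty$. We show that the integrand has nonnegative mean for each $F$ and $s$.

Multiplying $A$ on the right by an orthogonal map that fixes $L^\perp$ pointwise rotates $w_F$ and $\mu$ together and fixes $u_F$. Averaging over such maps replaces $1\{w_F\in s\ri F\}$ by a function of $\|w_F\|^2$ with values in $[0,1]$. Given $A$, the centered Gaussian vector $\xi_L$ is independent of $u_F$. So it remains to check that
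\[
\E\big[\varphi(\|s\mu+\xi_L\|^2)\ip{s\mu+\xi_L}{\mu}\,\big|\,A\big]\ge0
\]
for bounded, compactly supported $\varphi\ge0$. This is immediate if $L=\{0\}$. Otherwise $\|s\mu+\xi_L\|^2$ has a density, and the left side is half the $s$-derivative of $\E[\Phi(\|s\mu+\xi_L\|^2)\mid A]$, where $\Phi'=\varphi$. By Anderson's inequality \cite{And}, $\|s\mu+\xi\|$ is stochastically nondecreasing in $s\ge0$ for every centered Gaussian $\xi$. The derivative is therefore nonnegative. \qed

\subsection{Comparing two noise levels}
Let $\nu$ be a unit vector in a Euclidean space of dimension $p+k$, $k\ge1$. Almost every $p$-dimensional subspace is a graph
\[
N=\{x+\ip\gamma x\nu:\ x\in N_1\},\qquad N_1\subset\nu^\perp,\quad\gamma\in N_1 .
\]
Put $b=1/(1+\|\gamma\|^2)$. The projection of $\nu$ onto $N^\perp$ is $b(\nu-\gamma)$, so $b=\dist^2(\nu,N)$. If $N$ is uniform, rotation invariance shows that $N_1$ and $b\sim\Beta(k/2,p/2)$ are independent. Given both, $\gamma$ is uniform on a sphere in $N_1$.

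\begin{lem}[Determinant weights]\label{lem:W}
Reweight the uniform law of $N$ by $W=\det(P_NS|_N)$, where $S\succeq0$ and $\E W>0$.
\begin{enumerate}
\item[(a)] The law of $b$ becomes a mixture of $\Beta(k/2+1,p/2)$ and $\Beta(k/2,p/2+1)$.
\item[(b)] Given $(N_1,b)$, a set of $\gamma$ of uniform measure $\pi$ has probability at most $\sqrt{3\pi}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the columns of $Y$ be an orthonormal basis of $N_1$. Then $(I+\nu\gamma^T)Y$ is a basis of $N$ with Gram determinant $1/b$. By Cauchy--Binet, $W=b\sum_i\phi_i(\gamma)^2$, where the $\phi_i$ are the maximal minors of $S^{1/2}(I+\nu\gamma^T)Y$. They are affine in $\gamma$, because the perturbation has rank one.

The average of $W$ over the sphere is thus $\alpha b+\beta(1-b)$, with $\alpha,\beta\ge0$ depending only on $N_1$. This gives (a). On a sphere an affine function satisfies $\E\phi^4\le3(\E\phi^2)^2$. Minkowski's inequality gives $\E W^2\le3(\E W)^2$ there, and Cauchy--Schwarz gives (b).
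\end{proof}

For a nondegenerate problem we use these coordinates in $u^\perp$. Write $\tilde x=P_{u^\perp}x$ and take $\nu=\tilde w/\|\tilde w\|$. Let $\F$ be the $\sigma$-field generated by $(z,N_1,b)$. If $\tilde w=0$, set $\gamma=0$ and condition on $z$ alone. Since
\begin{equation}\label{eq:Pw}
\|Pw\|^2=\ip uw^2/\|u\|^2+b\|\tilde w\|^2,
\end{equation}
both $\|Pw\|$ and $\|v\|=\|Pz\|$ are $\F$-measurable. By Lemma~\ref{lem:KR}(b), Lemma~\ref{lem:W}(b) therefore applies to the law of $\gamma$ given $\F$.

\begin{lem}[Two noise levels]\label{lem:pair}
Let $m\ge2$. Fix $s<\infty$ and work on the event that $\K_s$ is nondegenerate and $\ip{u_s}{w_s}>0$. Let $\delta\in(0,\infty]$ and $y\ge0$ be $\F_s$-measurable. Let $s'>s$ be the first time at which the squared residual has decreased by $\delta$, with $s'=\infty$ if there is none. When $\K_{s'}$ is nondegenerate, put $d=w_{s'}-w_s$. Then $\ip{Pd}{w_s}\ge0$, and
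\[
\Pro\Big(d\text{ is defined},\ \ip{P_Nd}{w_s}<-2\|\gamma\|\sqrt{y/p}\,\|d\|\|w_s\|\ \Big|\ \F_s\Big)\le4e^{-y}.
\]
\end{lem}
\begin{proof}
Drop the subscript $s$, and write $w'=w_{s'}$ and $u'=u_{s'}=u-Pd$.

\emph{Signs.} Since $w\in\K_{s'}$, we have $\ip{u'}{Pd}\ge0$ and hence $\ip{u'}u\ge\|u'\|^2>0$. So $u'=\kappa u-P\tilde d$ with $\kappa>0$. If $s'=\infty$, then $\ip{u'}w\le0$, and
\[
\ip{P\tilde d}w=\kappa\ip uw-\ip{u'}w>0 .
\]
If $\lambda=s'/s<\infty$, put $x=w'-\lambda w=d-(\lambda-1)w$. Optimality in the two problems gives $\ip ux\le0\le\ip{u'}x$. Therefore
\begin{equation}\label{eq:sign}
\|P\tilde d\|^2-(\lambda-1)\ip{P\tilde d}w=\ip{P\tilde d}{x}=\kappa\ip ux-\ip{u'}x\le0 .
\end{equation}
In both cases $\ip{P\tilde d}w\ge0$. Also $\ip ud\ge0$, because $\Ex(d)\le0$. Thus
\[
\ip{Pd}w=\ip{P\tilde d}w+\ip ud\ip uw/\|u\|^2\ge0 .
\]
If $\tilde w=0$ there is nothing more to prove. Otherwise put $\theta=\ip{\nu-\gamma}d$. Then $\ip{P\tilde d}w=b\|\tilde w\|\theta$, so $\theta\ge0$ and
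\[
\ip{P_Nd}w=\|\tilde w\|\big((1-b)\theta+\ip\gamma d\big)\ge\|\tilde w\|\ip\gamma d .
\]
Fix $\F$, so that $s'$, $d$ and $\theta$ are functions of $\gamma$. Let $\eps=2\|\gamma\|\sqrt{y/p}$, and call $\gamma$ \emph{bad} if $d$ is defined and $\ip\gamma d<-\eps\|d\|$. For a \emph{fixed} vector $d$, this inequality defines a spherical cap of measure at most $\pi=e^{-2y}$. We show that the bad set has uniform measure at most $4\pi$. Lemma~\ref{lem:W}(b) then finishes the proof.

\emph{Bad points with $\theta>0$.} The decrease of the squared residual along $x$ is
\[
\Delta_\gamma(x)=2\ip ux-\dist^2(x,N_1+\R\nu)-b\ip{\nu-\gamma}x^2 ,
\]
and only the last term depends on $\gamma$. We have $\Delta_\gamma(d)=\delta$ if $s'<\infty$, and $\Delta_\gamma(d)\le\delta$ otherwise. Any two bad points can therefore be labeled $\gamma_1,\gamma_2$ so that
\[
s_1'\ge s_2'\qquad\text{and}\qquad\Delta_{\gamma_1}(d_1)\le\Delta_{\gamma_2}(d_2).
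\]
Then $w+d_2$ is feasible in the first problem. With $\theta_{12}=\ip{\nu-\gamma_1}{d_2}$, optimality of $d_1$ gives
\[
\Delta_{\gamma_1}(d_2)+b(\theta_{12}-\theta_1)^2\le\Delta_{\gamma_1}(d_1)\le\Delta_{\gamma_2}(d_2)
=\Delta_{\gamma_1}(d_2)+b(\theta_{12}^2-\theta_2^2).
\]
Hence $2\theta_1\theta_{12}\ge\theta_1^2+\theta_2^2\ge2\theta_1\theta_2$, and so $\theta_{12}\ge\theta_2$. That is,
\[
\ip{\gamma_1}{d_2}\le\ip{\gamma_2}{d_2}<-\eps\|d_2\| .
\]
Of any two such bad points, one thus lies in the cap determined by the other. If these points have measure $\alpha$, sampling two points independently gives $\alpha^2\le2\alpha\pi$. So $\alpha\le2\pi$.

\emph{Bad points with $\theta=0$.} Here $s'<\infty$, and \eqref{eq:sign} forces $P\tilde d=0$ and $\ip ux=0$. Let $F$ be the face of $\K_s$ exposed by $u$, and let $L=\spn(F-w)$. Then $w'/\lambda\in F$, so $x\in L$ and $\tilde d\in N\cap(L+\R\nu)$.

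For $x'\in F-w$ we have $\Pi_{\K_s}(z+x')=w+x'$. Thus $J$ is the identity on $L$. Since $W>0$ almost surely, the realized $N$ meets $L$ only at $0$. As $N$ is a hyperplane in $N_1+\R\nu$, the $\F$-measurable space $L\cap(N_1+\R\nu)$ has dimension at most one. Its projection onto $N_1$ contains $P_{N_1}d$ for every $\gamma$ with $\theta=0$. These bad points therefore lie in two fixed caps, of total measure at most $2\pi$.
\end{proof}

\subsection{Stability of the minimizer}
From now on $g$ is as in Theorem~\ref{thm:main}. The constant $C_0$ is chosen last, large enough that every fixed power of $n$ below is absorbed by the accompanying factor $e^{-cg}$. Set
\[
M=\frac ng\ge2,\quad R=\frac{40mp}g,\quad\eta=\frac g{400m},\quad
\delta_*=e^{-g/100},\quad\delta_0=\frac{\eta^2g^2}{64^2m}.
\]
Let $\mathcal D$ be the set of numbers $2^i\delta_*\le\delta_0$, $i=0,1,\dots$. It has at most $Cm$ elements. For $\delta\in\mathcal D$ put $\rho=\sqrt\delta/\eta$, so that $\rho\le g/(64\sqrt m)$.

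Let $Q$ be the closure of $A\B$, and write $r_Q(v)=v-\Pi_Q(v)$. With $\bar v=\Pi_Q(v)$ and $r=r_Q(v)$, define the convex set
\[
Z_\delta=\{x\in Q-\bar v:\ -2\ip rx\le\delta\}.
\]
Call $\B$ \emph{flat} if $\|v\|^2\le2m$, $\|r\|^2\ge g/4$, and for some $\delta\in\mathcal D$ more than a fraction $e^{-g/64}$ of the unit vectors $\xi\perp r$ satisfy $\dist(\rho\xi,Z_\delta)\le2\sqrt\delta$.

\begin{lem}[Flatness is rare]\label{lem:flat}
In any nested family of closed convex sets containing $0$, the probability that some member is flat is at most $e^{-g/50}$.
\end{lem}
\begin{proof}
Fix $A$ and $\delta$. The idea is that halving the residual at a flat point nearly preserves volume, yet greatly increases the Gaussian density.

Suppose that a member with image $Q$ is flat at $v$ on the scale $\delta$. Take $x$ uniform in the ball of radius $\rho$ in $\R^m$, and let $\xi$ be the direction of $P_{r^\perp}x$. Consider the event that the component of $x$ along $r$ has length at most $\rho/m$ and $1-1/m\le\|P_{r^\perp}x\|/\rho\le1-1/(2m)$. It is independent of $\xi$, and a volume computation shows that it has probability at least $c/m$. On it, $\|x-\rho\xi\|\le2\rho/m\le2\sqrt\delta$. So for a fraction at least $ce^{-g/64}/m$ of the ball there is $x'\in Z_\delta$ with $\|x-x'\|\le4\sqrt\delta$.

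For such $x$, put $v'=\bar v+r/2+x$ and write $\Pi_Q(\bar v+x'+r/2)=\bar v+x'+x''$. The optimality conditions for this projection and for $\bar v$ give
\[
\|x''\|^2\le\tfrac12\ip r{x''}\le-\tfrac12\ip r{x'}\le\delta/4 .
\]
Since $r_Q$ is $1$-Lipschitz, $\|r_Q(v')-r/2\|\le5\sqrt\delta$. Next, $\ip r{\bar v}\ge0$ gives $\|\bar v+r/2\|^2\le\|v\|^2-\frac34\|r\|^2$. Adding $x$ raises the squared norm by at most $2\sqrt{2m}\rho+\rho^2\le g/16$. We obtain
\begin{equation}\label{eq:pairs}
\|v-v'-r_Q(v')\|\le\rho+5\sqrt\delta,\qquad\|v'\|^2+g/8\le\|v\|^2\le2m .
\end{equation}

Now fix $v'$. For $Q\subset Q'$ we have
\[
\|r_Q(v')-r_{Q'}(v')\|^2\le\|r_Q(v')\|^2-\|r_{Q'}(v')\|^2 .
\]
The residuals of $v'$ over the whole family are thus covered by $1+2m/\delta$ balls of radius $\sqrt\delta$. So the points $v$ that satisfy \eqref{eq:pairs} for some member lie in that many balls of radius $(1+6\eta)\rho$.

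On the pairs \eqref{eq:pairs}, the Gaussian density at $v$ is at most $e^{-g/16}$ times that at $v'$. Integrating over these pairs in both orders yields
\[
\frac cm\,e^{-g/64}\,\Pro(\text{some member is flat on the scale }\delta)\le\Big(1+\frac{2m}\delta\Big)(1+6\eta)^me^{-g/16}.
\]
Summing over $\mathcal D$ bounds the total probability by $Cm^3e^{g/100-g/32}\le e^{-g/50}$.
\end{proof}

Let $\Lambda=M^{C_1}$, with an absolute constant $C_1$ fixed in the next proof. Call a nondegenerate $\B$ \emph{regular} if
\begin{equation}\label{eq:reg}
\|\gamma\|^2\le640\,p/g\qquad\text{and}\qquad
\min(\|x\|^2,4R)\le\Lambda\big(\Ex(x)+\delta_*\big)\quad\text{for all }x\in\B-w .
\end{equation}

\begin{lem}[Regularity]\label{lem:reg}
On the event that $\B$ is nondegenerate, $\|w\|^2\le R$ and $\|u\|^2\ge g/4$,
\[
\Pro\big(\|v\|^2\le2m,\ \B\text{ is neither flat nor regular}\ \big|\ z\big)\le e^{-g/8}.
\]
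\end{lem}
\begin{proof}
\emph{The bound on $\gamma$.} By Lemma~\ref{lem:KR}(b), Lemma~\ref{lem:W}(a) and \eqref{eq:Pw}, the law of $b$ given $z$ is a mixture of densities proportional to
\[
b^{\alpha-1}(1-b)^{\beta-1}e^{-b\|\tilde w\|^2/2},\qquad\alpha\ge\tfrac{m-1}2,\quad\beta\le\tfrac p2+1 .
\]
For $b\le b_1=m/(8R)$, their logarithmic derivatives are at least $(m-3)/(2b)-p-R/2\ge m/(4b)$. Hence $\Pro(b\le b_1/2\mid z)\le2^{-m/4}$. Off this event, $\|\gamma\|^2\le2/b_1=640p/g$.

\emph{Enlarging the null space.} Let $\ell=\lfloor g/(1000\log M)\rfloor\ge1$. Choose a uniform $\ell$-dimensional subspace $\Xi$ of $N^\perp\cap u^\perp$, and put $N^+=N\oplus\Xi$. We have $\|Pw\|^2=\dist^2(w,N^+)+\|P_\Xi w\|^2$. So given $(z,N^+)$, the law of $N$ is the uniform law in $N^+$ reweighted by $We^{-\|P_\Xi w\|^2/2}$. We claim that for a large absolute $C'$ and any fixed unit vector $x\in N^+$,
\begin{equation}\label{eq:small}
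\Pro\big(\|P_\Xi x\|^2\le M^{-C'}\ \big|\ z,N^+\big)\le e^{-g}.
\end{equation}

Use the weight $W$ alone at first. For any unit $x\in N^+$, Lemma~\ref{lem:W}(a) shows that $\|P_\Xi x\|^2$ is a mixture of $\Beta(\ell/2+1,p/2)$ and $\Beta(\ell/2,p/2+1)$. The standard bound $\Pro(\Beta(k/2,k'/2)\le\alpha)\le(e\alpha(k+k')/k)^{k/2}$ \cite{DG} shows that it is at most $\alpha$ with probability at most $(Cn\alpha/\ell)^{\ell/2}$.

In the other direction, its mean is at most $3\ell/p$, and its density at $\alpha$ divided by $\alpha^{\ell/2}$ is nonincreasing. By Markov's inequality and scaling, it is at most $6\ell/(Mp)$ with probability at least $\frac12M^{-\ell/2-1}$. Apply this to the direction of $P_{N^+}w$. With at least that probability, $\|P_\Xi w\|^2\le240\ell$.

The extra weight $e^{-\|P_\Xi w\|^2/2}\le1$ therefore has mean at least $M^{-C\ell}$. So the probability in \eqref{eq:small} is at most $M^{C\ell}(CnM^{-C'}/\ell)^{\ell/2}$. Since $n/\ell\le M^C$ and $\ell\log M\ge g/2000$, the claim follows.

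\emph{Near-minimizers.} Put $\Lambda'=1+M^{C'}/\eta^2$ and fix $\delta\in\mathcal D$. Let $\Omega_\delta$ be the event that $\|v\|^2\le2m$, $\B$ is not flat, and some $x\in\B-w$ has $\Ex(x)\le\delta$ and $\|x\|^2\ge\Lambda'\delta$.

The space $A\Xi$ is uniform in $r^\perp$. Its unit sphere has an $\eta$-net of at most $(3/\eta)^\ell\le\frac12e^{g/64}$ points, each uniformly distributed on the sphere of $r^\perp$. For each $(A,v)\in\Omega_\delta$, a union bound over the net shows that with probability at least $1/2$ over $\Xi$,
\begin{equation}\label{eq:escape}
\dist(\rho\xi,Z_\delta)>\sqrt\delta\qquad\text{for all unit }\xi\in A\Xi .
\end{equation}
On $\Omega_\delta$ the set
\[
\{x\in\B-w:\ -2\ip ux\le\delta,\ \dist^2(x,N^+)\le\delta,\ \|x\|^2\ge\Lambda'\delta\}
\]
is nonempty. It depends only on $(z,N^+)$, so we can select $x^+$ in it as a measurable function of $(z,N^+)$.

Suppose that $\|P_\Xi x^+\|\ge\rho$. Shrink $x^+$ to a vector $x$ with $\|P_\Xi x\|=\rho$. Then $Ax\in Z_\delta$ and $\|Ax-AP_\Xi x\|\le\sqrt\delta$, so \eqref{eq:escape} fails. Thus \eqref{eq:escape} forces $\|P_\Xi x^+\|<\rho$, although $\|P_{N^+}x^+\|^2\ge M^{C'}\rho^2$. By \eqref{eq:small}, $\Pro(\Omega_\delta\mid z)\le2e^{-g}$.

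Choose $C_1$ so that $\Lambda\ge\max(2\Lambda',8R/\delta_0,16R/g)$. This is possible because each term is at most $M^C$. Suppose that $\|v\|^2\le2m$, $\B$ is not flat and no $\Omega_\delta$ occurs. If $\Ex(x)+\delta_*\le\delta_0/2$, rounding this number up to $\mathcal D$ gives the second part of \eqref{eq:reg}. Otherwise that part follows from $4R\le\Lambda\delta_0/2$. The total failure probability is at most $2^{-m/4}+Cme^{-g}\le e^{-g/8}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The grid}
Put $\Gamma_*=\sqrt{\delta_*}$, and define
\[
\Gamma_s=\Gamma_*+\|v\|^2-\dist^2(v,A\K_s),\qquad\tau_s=\log\Gamma_s .
\]
These functions are nondecreasing and tend to their values at $s=\infty$. They are continuously differentiable, since $\dist^2(v,A\K_s)=s^2\dist^2(v/s,A\K)$. When a minimizer exists,
\begin{equation}\label{eq:Gamma}
\Gamma_s=\Gamma_*+\|Pw_s\|^2+2\ip{u_s}{w_s},\qquad\Gamma_s'=2\ip{u_s}{w_s}/s,\qquad\ip{u_\infty}{w_\infty}=0 .
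\end{equation}
So in the nondegenerate case $\Gamma'_s$ is a function of $z_s$, and $\Gamma_s$ and $\tau_s'$ are $\F_s$-measurable. If $\|v\|^2\le2m$, the range of $\tau$ has length at most $g$.

Let $h=1/(\Lambda g)$ and $h_j=2^{-j}h$. Define $j_*$ by $\Gamma_*\le h_{j_*}<2\Gamma_*$, so that $2^{-j_*}\le1/g$. Take $U$ uniform on $[0,h]$ and independent of $(A,v)$. For $0\le j\le j_*$ put
\[
S_j=\{s<\infty:\ \tau_s\in U+h_j\mathbb Z\}.
\]
These sets increase with $j$ and are almost surely finite. The \emph{successor} of $s\in S_j$ is the next point of $S_j\cup\{\infty\}$. Averaging over $U$ gives, for nonnegative functions $\Phi_s$ of $(s,A,v)$,
\begin{equation}\label{eq:count}
\E\sum_{s\in S_j}\Phi_s=\frac1{h_j}\int_0^\infty\E[\Phi_s\tau_s']\,ds .
\end{equation}
In particular, almost surely every grid point has $\tau_s'>0$ and satisfies the alternative of Lemma~\ref{lem:KR}(a).

Call $s$ \emph{admissible} if $\K_s$ is nondegenerate, $\|v\|^2\le2m$, $\|u_s\|^2\ge g/2$ and $X_s\le R$. This is an $\F_s$-measurable condition.

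\subsubsection{The good event}
With probability at least $1-\Pro(V>m-g)-Ce^{-cg}$, the following hold:
\begin{enumerate}
\item[(i)] $s=\infty$ is admissible, $X_\infty\le R/4$, and $\|Aw_\infty\|^2\notin(0,\Gamma_*)$;
\item[(ii)] $\T$ is regular, and so is $\K_s$ for every admissible $s\in S_{j_*}$.
\end{enumerate}
For (i), use \eqref{eq:mix}. For each $k\le m-g$, chi-squared tail bounds give $\chi^2_{m-k}\ge g/2$ and
\[
\chi^2_k\big(1+\chi^2_p/\chi^2_{m-k+1}\big)\le2m(1+4p/g)\le R/4,
\]
except with probability $Ce^{-cg}$. Also $\Pro(\|v\|^2>2m)\le e^{-cg}$ and $\Pro(0<\chi^2_k<\Gamma_*)\le\sqrt{\Gamma_*}$.

For (ii), Lemma~\ref{lem:flat} excludes flatness for all $s\le\infty$ at once. Lemma~\ref{lem:reg} then handles $\T$. For the grid points, combine that lemma with \eqref{eq:count}, $\tau_s'\le\Gamma'_s/\Gamma_*$ and $\E\int\Gamma'_s\,ds\le m$. The expected number of admissible points of $S_{j_*}$ that are neither flat nor regular is at most $m\Gamma_*^{-2}e^{-g/8}\le e^{-cg}$.

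\subsubsection{Weighting the grid points}
An unweighted union bound would lose a factor $\log n$. We avoid this by allowing larger deviations at points far from $s=\infty$. The distance must be measured by an $\F_s$-measurable quantity, and we use
\[
\zeta_s=\min\Big(1,\ \Gamma_s^{-1}\max_{x\in\T-w_s}\big(2\ip{u_s}x-\|x\|^2\big)\Big).
\]
Replacing $\|x\|^2$ by $\|Px\|^2$ turns the maximum into $\Gamma_\infty-\Gamma_s$. Hence
\begin{equation}\label{eq:zeta}
0\le\zeta_s\le\min\Big(1,\frac{\Gamma_\infty-\Gamma_s}{\Gamma_s}\Big)\le2\,\frac{\Gamma_\infty-\Gamma_s}{\Gamma_\infty}.
\end{equation}
We claim that
\begin{equation}\label{eq:weight}
\E\,\frac1h\int1\{s\text{ admissible}\}\,(1+\zeta_s/h)^{-2}\,d\tau_s\le11\Lambda .
\end{equation}

Let $\B=\{w\in\T:\|w\|^2\le R\}$, with minimizer $w_\B$, and define $u_\B,\Gamma_\B,\tau_\B$ as for $\K_s$. By Lemmas~\ref{lem:flat} and~\ref{lem:reg}, except with probability $2e^{-g/50}$, one of the following holds: $\|v\|^2>2m$, or $\|u_\B\|^2<g/4$, or $\B$ is regular. The exceptional event contributes at most $2e^{-g/50}g/h\le1$ to \eqref{eq:weight}.

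Off that event, let $s$ be admissible. Then $w_s\in\B$. Put $x=w_\B-w_s$ and $\delta=\Gamma_\B-\Gamma_s\ge0$. We have $\|x\|^2\le4R$, and also
\[
\|x\|^2\le\Lambda(\delta+\delta_*).
\]
Indeed, this follows from \eqref{eq:reg} if $\B$ is regular, and from $\delta\ge g/4$ if $\|u_\B\|^2<g/4$. Moreover $2\ip{u_s}x=\delta+\|Px\|^2\ge\delta$. If $\tau_\B-\tau_s\ge h$, then $\delta\ge h\Gamma_*\ge\delta_*$, and the test vector $x/(4\Lambda)$ gives
\[
\zeta_s\ge\min\Big(1,\frac{\delta}{8\Lambda\Gamma_s}\Big)\ge\min\Big(1,\frac{\tau_\B-\tau_s}{8\Lambda}\Big).
\]
The normalized integral in \eqref{eq:weight} is therefore at most $1+8\Lambda+gh$. This proves the claim.

Now set
\[
y_{s,j}=t+\log\Lambda+2j+2\log(1+\zeta_s/h).
\]
Apply Lemma~\ref{lem:pair} with $y=y_{s,j}$, once with $\delta=(e^{h_j}-1)\Gamma_s$ and once with $\delta=\infty$. For $s\in S_j$, these choices make $s'$ the successor of $s$ and $\infty$, respectively. By \eqref{eq:count} and \eqref{eq:weight}, the expected number of violations at admissible grid points is at most
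\[
\sum_{j\ge0}2^j\cdot8e^{-t-2j}\Lambda^{-1}\cdot11\Lambda\le Ce^{-t}.
\]
From now on assume (i), (ii) and that there is no violation. All grid points are then nondegenerate, since $\|u_s\|\ge\|u_\infty\|>0$. By the bound on $\gamma$ in \eqref{eq:reg}, for each admissible $s\in S_j$ and both choices of $s'$, the vector $d=w_{s'}-w_s$ satisfies
\begin{equation}\label{eq:good}
\ip d{w_s}\ge\ip{Pd}{w_s}-\sqrt{2560\,y_{s,j}/g}\;\|d\|\|w_s\|,\qquad\ip{Pd}{w_s}\ge0 .
\end{equation}

\subsubsection{Chaining}
The rest is deterministic. By (i), minimizers exist and have nonzero residual for every $s$. If $Aw_\infty=0$, then $0$ is the unique minimizer over $\T$, hence over every $\K_s$, and we are done. Otherwise write $X=X_\infty$. Property (i), and \eqref{eq:reg} with $x=-w_\infty$, give
\[
X/\Lambda\le\Gamma_\infty\le2X .
\]
Suppose that $s\le s'$, that $\K_{s'}$ is regular, and that $\tau_{s'}-\tau_s\le h_j$ with $j\le j_*$. Then $\Gamma_{s'}-\Gamma_s$ and $\delta_*$ are both at most $h_j\Gamma_\infty$. By \eqref{eq:reg}, every minimizer $w$ over $\K_s$ satisfies
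\begin{equation}\label{eq:close}
\|w-w_{s'}\|^2\le2\Lambda h_j\Gamma_\infty\le4\cdot2^{-j}X/g .
\end{equation}

Fix $s$ and a minimizer $w$ over $\K_s$. Assume for the moment that all points of $S_{j_*}$ in $[s,\infty)$ are admissible. Let $s_j$ be the first point of $S_j\cup\{\infty\}$ that is at least $s$. Then $\tau_{s_j}-\tau_s\le h_j$, and $s_{j-1}$ is either $s_j$ or its successor in $S_j$. Put
\[
a=\frac{\Gamma_\infty-\Gamma_{s_0}}{\Gamma_\infty}\in[0,1],\qquad
\eps^2=\frac{2560}g\big(t+\log\Lambda+2\log(3+2a/h)\big).
\]
For $C_0$ large and $c$ small, $1/g\le\eps^2\le1/4$. By \eqref{eq:zeta}, $\zeta_{s_j}\le2(a+h)$. So the square root in \eqref{eq:good} at $s_j$ is at most $\eps\sqrt{1+j}$.

If $s_0<\infty$, apply \eqref{eq:good} to $d=w_\infty-w_{s_0}$:
\begin{align*}
X-X_{s_0}=2\ip d{w_{s_0}}+\|d\|^2
&\ge2\ip{Pd}{w_{s_0}}+\tfrac12\|d\|^2-2\eps^2X_{s_0}\\
&\ge\tfrac12\big(\|Pw_\infty\|^2-\|Pw_{s_0}\|^2\big)-2\eps^2X_{s_0}\\
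&\ge\frac{aX}{2\Lambda}-2\eps^2X_{s_0}.
\end{align*}
The last step uses \eqref{eq:Gamma}. It follows that $\|w_{s_0}\|\le\sqrt X\,(1+2\eps^2-a/(4\Lambda))$. This also holds trivially if $s_0=\infty$.

For each link $(s_j,s_{j-1})$, \eqref{eq:good} and \eqref{eq:close} give
\[
\|w_{s_j}\|\le\|w_{s_{j-1}}\|+2\eps\sqrt{1+j}\;2^{-j/2}\sqrt{X/g}.
\]
Also $\|w-w_{s_{j_*}}\|\le2\sqrt X/g$ by \eqref{eq:close}. Summing over $j$,
\[
\frac{\|w\|}{\sqrt X}\le1+C\eps^2-\frac a{4\Lambda}
\le1+\frac1g\Big(C\big(t+\log\Lambda+\log(3+2a/h)\big)-\frac{a/h}{4\Lambda^2}\Big).
\]
The supremum over $\alpha\ge0$ of $C\log(3+2\alpha)-\alpha/(4\Lambda^2)$ is $O(\log\Lambda)$. Hence, for $C_0$ large and $c$ small,
\begin{equation}\label{eq:final}
\|w\|^2\le\Big(1+C\,\frac{t+\log M}g\Big)X\le2X .
\end{equation}

It remains to check that all points of $S_{j_*}$ are admissible. We argue by downward induction. Let $s\in S_{j_*}$ and suppose that all later points are admissible. Its successor $s'$, possibly $\infty$, is regular by (ii) and has $X_{s'}\le2X$ by \eqref{eq:final}. Then \eqref{eq:close} gives $X_s\le4X\le R$. Since $\|u_s\|\ge\|u_\infty\|$, the point $s$ is admissible.

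Thus \eqref{eq:final} holds for every $s$ and every minimizer. As $t\le cg$, the total failure probability is at most $\Pro(V>m-g)+Ce^{-t}$. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $g=\frac12\min(m-D,n-m)$.

(a) By \eqref{eq:conc}, $V/D$ and $(m-V)/(m-D)$ tend to $1$ in probability. Theorem~\ref{thm:law} and the law of large numbers give \eqref{eq:TH}. Theorem~\ref{thm:main} with $t=\sqrt g$ gives $\wNSE/\aNSE\to1$ in probability.

(b) Here $g\ge\epsilon n/2$. By \eqref{eq:conc} and property (i) above, both $\Pro(V>m-g)$ and $\Pro(\aNSE>Cn)$ are at most $Ce^{-cn}$. Theorem~\ref{thm:main} gives $\wNSE\le\aNSE+C(1+t)$ with probability at least $1-Ce^{-t}$, for $t\le cn$. Rescale $t$.

(c) Let $k=\lfloor m/2\rfloor$, $x_0=0$ and
\[
f(x)=\max\big(x_1-1,\ \|(x_{k+1},\dots,x_n)\|-\alpha x_1\big),\qquad\alpha>0 .
\]
Then $f(e_1/2)<0=f(0)$. As $\alpha\downarrow0$, the set $\K$ decreases to $\{w\in\R^k:0\le w_1\le1\}$, the cone $\T$ decreases to a half-space of $\R^k$, and $D\to k-\frac12$. Since $A$ is almost surely injective on $\R^k$, the minimizers converge for each fixed $s\le\infty$. By taking $\alpha=\alpha_n$ small enough, it suffices to show that for the limiting set $\wNSE-\aNSE\ge3t$ with probability at least $ce^{-Ct}$.

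Let $L=\spn(e_2,\dots,e_k)$, $\mu=e_1-H^{-1}A_L^TAe_1$ and $\beta=\ip v{A\mu}/\|A\mu\|^2$. Minimizing first over $L$ gives
\[
w_s=\xi_L+\min(s,\max(\beta,0))\,\mu .
\]
Put $Y_1=\beta\|\mu\|$ and $Y_2=\ip\mu{\xi_L}/\|\mu\|$. Comparing $s\to0$ with $s=\infty$, we find that when $Y_1>0$,
\[
\wNSE-\aNSE\ge-2Y_1Y_2-Y_1^2 .
\]
Given $A$, the variables $Y_1,Y_2$ are independent centered Gaussians, because $A\mu\perp AL$.

The variance of $Y_1$ is $\|\mu\|^2/\|A\mu\|^2$. It lies in $[1,C]$ with probability tending to one. To see this, write $A=(G_0G_0^T)^{-1/2}G_0$ with $G_0$ an $m\times n$ standard Gaussian matrix, as in \cite{TH}. With probability tending to one, $\|G_0\|\le3\sqrt n$, and the first $k$ columns of $G_0$ have least singular value at least $c\sqrt m$.

Since $H\preceq I$, the variance of $Y_2$ is at least $1-\|\mu\|^{-2}$, and $\|\mu\|^2-1\ge\sum_{i=2}^kP_{1i}^2$. The vector $(P_{1i})_{i\ge2}$ has a uniform direction and squared length $P_{11}(1-P_{11})$, where $P_{11}\sim\Beta(m/2,p/2)$. So this variance is at least $c$ with probability tending to one.

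For such $A$, the event $\{\sqrt t\le Y_1\le2\sqrt t,\ Y_2\le-2\sqrt t\}$ has conditional probability at least $ce^{-Ct}$. On it, $-2Y_1Y_2-Y_1^2\ge3t$. \qed

\end{document}
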